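# Multi-type Λ-Wright–Fisher processes under selection of arbitrary strength: ergodicity, absorption and coexistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Λ-Wright–Fisher processes with three or more types and general frequency-dependent selection, the long-term behaviour has been known only when selection is weak enough for an ancestral process to be recurrent or absorbed. We remove this restriction. With irreducible mutation, the process is uniformly exponentially ergodic for every Λ ≠ 0 and every Lipschitz drift. For an arbitrary mutation matrix, we give a necessary and sufficient condition for almost sure absorption, including all critical cases. Without mutation, it says that fixation is certain from every initial state exactly when an explicit directed graph on the types is acyclic. For polynomial drifts we also show that each set of types carries at most one ergodic measure, and we give a criterion for coexistence of all types.

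## 1. Introduction

### 1.1 The model

Let $K\ge2$. Let $\Delta$ be the simplex of probability row vectors on $[K]=\{1,\dots,K\}$, with vertices $e_i$, interior $\Delta^\circ$, faces $\Delta_S$ and tangent space $\mathbb T=\{v:\sum_i v_i=0\}$. We write $|\cdot|$ for the $\ell^1$ norm and $x(A)=\sum_{i\in A}x_i$.

Throughout, $\Lambda\neq0$ is a finite measure on $[0,1]$. Put $\nu(dr)=r^{-2}\Lambda(dr)$ on $(0,1]$ and $\phi_{i,r}x=(1-r)x+re_i$. The process $X$ has generator
$$
\mathcal Af(x)=b(x)\cdot\nabla f(x)+\frac{\Lambda(\{0\})}2\sum_{i,j}x_i(1_{i=j}-x_j)\partial_i\partial_jf(x)+\int\sum_ix_i\,[f(\phi_{i,r}x)-f(x)]\,\nu(dr).
$$
The drift $b:\Delta\to\mathbb T$ is Lipschitz, with $b_i(x)\ge0$ whenever $x_i=0$. Proposition 2.2 shows that this defines a Feller semigroup $P_t$.

The *mutation matrix* is the rate matrix $Q_{ij}=b_j(e_i)$. The main case is
$$
b_j(x)=(xQ)_j+x_js_j(x),\qquad s\text{ Lipschitz},\quad \sum_jx_js_j(x)=0. \tag{1.1}
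$$
All the drifts in [H] have this form, with $s$ a polynomial. The *coalescence impact* is
$$
c=\int_{[0,1]}\log\frac1{1-r}\,\frac{\Lambda(dr)}{r^2}\in(0,\infty],
$$
with $c=\infty$ if $\Lambda(\{0,1\})>0$. We say that $\Lambda$ has *dust* if $\int r^{-1}\Lambda(dr)<\infty$. This holds whenever $c<\infty$.

### 1.2 Previous results

**Two types.** Without mutation, Foucart [F] and Griffiths [G] showed that $c$ is the threshold for genic selection. Cordero, Hummel and Véchambre [CHV1] classified the non-critical cases for general selection and discovered a coexistence regime. Their tool, Siegmund duality, relies on the order of $[0,1]$. With mutation, [CHV2] proves ergodicity under an upper bound on selection. Under a stronger bound, [CV] gives rates; its total variation bound is obtained for a class of $\Lambda$ without dust.

**Several types.** The diffusion case is classical [E, Sh, EK2]. For general $\Lambda$, González Casanova and Smadi [GS] studied fixation under weak selection and under transitive selection.

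The most general results we know are Hummel's [H], which extend the Bernstein duality of [CHS]. They require a polynomial drift whose ancestral branching rate is less than $c$ plus the rate of parent-independent mutation. Under that condition, [H] proves:

- fixation, when there is no mutation;
- ergodicity without a rate, when mutation is irreducible and either has a parent-independent component or acts without selection.

General mutation matrices, selection with parent-dependent mutation, and mixing rates are Open Problems 2, 3 and 6 of [H].

### 1.3 New results

Put $\psi(q)=\Lambda(\{0\})q^2/2+\int(e^{-qr}-1+qr)\,\nu(dr)$. When $\Lambda(\{1\})=0$, the condition $\int_1^\infty dq/\psi(q)<\infty$ means that the Λ-coalescent comes down from infinity [BL]. Let $W_1$ denote the Wasserstein distance.

**Theorem 1 (ergodicity).** *Let $b$ be any drift as above with $Q$ irreducible. Then $X$ has a unique stationary law $\pi$, and for some $C,\gamma>0$,*
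$$\sup_{x\in\Delta}W_1(P_t(x,\cdot),\pi)\le Ce^{-\gamma t}.$$
*The same bound holds in total variation if $\Lambda$ has dust, or $\Lambda(\{1\})>0$, or $\int_1^\infty dq/\psi(q)<\infty$.*

Now assume (1.1), with $Q$ arbitrary. The words *class*, *closed*, *recurrent* and *reachable* refer to the Markov chain with rate matrix $Q$. Let $S(x)$ be the smallest closed set containing $\{i:x_i>0\}$.

For each recurrent class $R$, the face $\Delta_R$ is invariant and, by Theorem 1, carries a unique stationary law $\pi_R$. Define the absorption event
$$F_R=\{X_t(R)\to1\text{ as }t\to\infty\}.$$
For $A\subset[K]$, let $M^A_t$ be the nonnegative matrix solving
$$\dot M_t^A=M_t^A\,\big(Q+\operatorname{diag}s(X_t)\big)_{A\times A},\qquad M_0^A=I.$$
Write $\|M\|$ for the sum of the entries of $M$. A class $D\ne R$ **invades** $R$ if
$$\lambda(D|R):=\lim_{t\to\infty}t^{-1}\,\mathbb E_{\pi_R}\log\|M^D_t\|\ \ge\ c .$$
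The limit exists by subadditivity and is finite. If $R=\{i\}$, it is the Perron eigenvalue of $(Q+\operatorname{diag}s(e_i))_{D\times D}$.

**Theorem 2 (absorption).** *Assume (1.1).*

1. *$\mathbb P_x(F_R)>0$ if and only if $R\subset S(x)$ and no class in $S(x)$ invades $R$.*
2. *$\sum_R\mathbb P_x(F_R)=1$ for every $x\in\Delta$ if and only if every nonempty closed set $S$ contains a recurrent class that is invaded by no class in $S$.*
3. *In that case $P_t(x,\cdot)\to\sum_R\mathbb P_x(F_R)\,\pi_R$ weakly for every $x$, and the $\pi_R$ are the only ergodic measures.*

The condition in part 2 always holds when $c=\infty$. When $Q=0$ the classes are singletons and $\lambda(\{j\}|\{i\})=s_j(e_i)$. A finite directed graph is acyclic exactly when each nonempty induced subgraph has a sink. This gives the following.

**Corollary (fixation).** *Let $Q=0$, and draw an arrow $i\to j$ when $s_j(e_i)\ge c$. Type $i$ fixes with positive probability from $x$ if and only if $x_i>0$ and there is no arrow $i\to j$ with $x_j>0$. Fixation is almost sure from every initial state if and only if the graph is acyclic.*

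For example, take diploid selection $s_j(x)=(x\sigma)_j-x\sigma x^{\mathsf T}$ with $\sigma$ symmetric. If the graph has a cycle, its vertex with the largest $\sigma_{ii}$ lies on a 2-cycle. So fixation is certain from every state exactly when $\sigma_{ij}<c+\max(\sigma_{ii},\sigma_{jj})$ for all $i\neq j$.

For a stationary law $\mu$, put $S(\mu)=\{j:\int x_j\,d\mu>0\}$.

**Theorem 3 (coexistence).** *Assume (1.1), and that $s$ is a polynomial or $\Lambda([0,1/K])>0$.*

1. *An ergodic measure $\mu$ is determined by $S(\mu)$. In particular there are at most $2^K-1$ of them.*
2. *Let $Q=0$ and $c<\infty$. Suppose there are weights $\omega_j>0$ such that*
$$\sum_{j\notin S(\mu)}\omega_j\Big(\int s_j\,d\mu-c\Big)>0$$
*for every ergodic $\mu$ on $\partial\Delta$. Then there is a stationary law $\pi$ on $\Delta^\circ$, and $P_t(x,\cdot)\to\pi$ in total variation for every $x\in\Delta^\circ$.*

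As an example, take rock–paper–scissors: $K=3$, $a_i=s_{i+1}(e_i)-c>0$ and $d_i=c-s_{i-1}(e_i)>0$, with indices mod 3. By the Corollary, no type fixes from an interior state. By Theorem 2 applied to the edges, the only ergodic measures on $\partial\Delta$ sit at the vertices. Theorem 3 therefore gives coexistence when $a_1a_2a_3>d_1d_2d_3$.

These theorems settle Open Problem 2 of [H] and the ergodicity question in Open Problem 3, and give an exponential rate for Open Problem 6. The constants are not explicit. For the remaining measures in Theorem 1, such as the uniform one, we prove the $W_1$ bound only. The criterion in Theorem 3(2) is only claimed to be sufficient.

**Method and credit.** Under strong selection nearby trajectories can separate, and the noise may be purely atomic. We obtain smoothing from the *times* of a few large jumps, an idea familiar for piecewise deterministic processes [BH, BLMZ]. Here there may also be infinitely many small jumps, whose directions depend discontinuously on the state. The key point is that the final state still has bounded variation as a function of the large jump times (Section 3).

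The coupling on pairs of types is modelled on [EK2], the uniqueness argument on [E], and Section 4 on the weak Harris theorem [HMS]. The correctors in Section 5 are in the spirit of [BS]. Invasion rates and the Lyapunov function of Section 6 come from stochastic persistence theory [SBA, B]. Acyclic invasion graphs appear in deterministic permanence theory [HS].

Below, $C$ and $\gamma$ denote positive constants that may change from line to line.

## 2. Coupling and accessibility

Let $\mathcal A_0$ be the neutral two-type generator,
$$\mathcal A_0g(u)=\tfrac12\Lambda(\{0\})u(1-u)g''(u)+\int\big[ug(u+r(1-u))+(1-u)g((1-r)u)-g(u)\big]\nu(dr).$$

**Lemma 2.1.** *Let $\delta$ be a càdlàg $[0,1]$-valued process with $\delta_0$ deterministic. Suppose that $g(\delta_t)-\int_0^t(\beta_sg'+\mathcal A_0g)(\delta_s)\,ds$ is a martingale for all $g\in C^2$, where $\beta$ is bounded and $\beta_s\le L\delta_s$. Then, with constants depending only on $\Lambda$ and $L$:*

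*(a) $e^{-Lt}\delta_t$ is a supermartingale.*

*(b) If $c=\infty$, there are $\alpha,\rho\in(0,1)$ and $\gamma>0$ such that $e^{\gamma(t\wedge\sigma)}\delta_{t\wedge\sigma}^\alpha$ is a supermartingale, where $\sigma=\inf\{t:\delta_t>\rho\}$.*

*(c) If $\Lambda(\{1\})>0$ or $\int_1^\infty dq/\psi(q)<\infty$, there are $t_0,\varepsilon,p_0>0$ such that $\mathbb P(\delta_{t_0}=0)\ge p_0$ whenever $\delta_0\le\varepsilon$.*

*Proof.* For (a), take $g(u)=u$.

(b) For $g(u)=u^\alpha$, the integrand in $\mathcal A_0g$ is nonpositive by concavity. Divided by $u^\alpha$, it tends to $(1-r)^\alpha-1$ as $u\downarrow0$. By Fatou's lemma,
$$\limsup_{u\downarrow0}u^{-\alpha}\mathcal A_0g(u)\le-\Phi(\alpha),\qquad\Phi(\alpha)=\int(1-(1-r)^\alpha)\,\nu(dr),$$
where we set $\Phi=\infty$ if $\Lambda(\{0\})>0$. Moreover $\Phi(\alpha)/\alpha\to c=\infty$ as $\alpha\downarrow0$. So we can choose $\alpha,\rho,\gamma$ with $(\gamma+\alpha L)g+\mathcal A_0g\le0$ on $(0,\rho]$. Apply the martingale property to $(u+\varepsilon)^\alpha$ and let $\varepsilon\downarrow0$, using Fatou's lemma again.

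(c) Let $f(t,u)=e^{-q(t)u}$. Suppose first that $\int_1^\infty dq/\psi<\infty$. Since $\psi$ is convex, $\psi(q)/q\to\infty$. The inequality $e^{qru}\ge1+qru$ gives $\mathcal A_0f\ge u\,\psi(q(1-u))f$.

Let $q'=\psi(q/2)-Lq$, with $q(0)$ so large that $q$ blows up at a finite time $t_0$. Then $f(t,\delta_t)$ is a submartingale on $[0,t_0)$ until $\delta$ exceeds $1/2$. By (a), this happens before $t_0$ with probability at most $2e^{Lt_0}\delta_0$. Also by (a), $\delta_{t_0-}=0$ implies $\delta_{t_0}=0$. Letting $t\uparrow t_0$ gives
$$\mathbb P(\delta_{t_0}=0)\ge e^{-q(0)\delta_0}-2e^{Lt_0}\delta_0 .$$

Suppose now that $a=\Lambda(\{1\})>0$, and take $q(t)=q_0e^{-Lt}$. By convexity of $f$ in $u$, we have $(\partial_t+\beta\partial_u+\mathcal A_0)f\ge a(1-u-f)$. Hence $\mathbb Ef(1,\delta_1)\ge(1-e^{-a})(1-e^L\delta_0)$. Let $q_0\to\infty$. ∎

For $x\in\Delta$, partition $[0,1)$ into consecutive intervals $I_i(x)$ of lengths $x_i$. Set $\iota(x,u)=i$ for $u\in I_i(x)$. Then
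$$\operatorname{Leb}\{u:\iota(x,u)\ne\iota(y,u)\}\le K|x-y|. \tag{2.1}$$
Fix $\kappa>2\operatorname{Lip}(b)$. Then $b_i(x)\ge-\kappa x_i$, so $p(x)=x+b(x)/\kappa$ maps $\Delta$ to itself.

**Proposition 2.2.** *The martingale problem for $\mathcal A$ is well posed, and its solution is Feller. There is a constant $L$ with the following property. For all $x,y$ there are solutions $X,Y$ started at $x,y$, and a process $\delta$ as in Lemma 2.1, all in one filtration, such that $\delta_0=|x-y|/2$ and $|X_t-Y_t|\le2\delta_t$.*

*Proof.* For any number of types and any continuous inward drift, a solution exists by the positive maximum principle [EK1, Thm. 4.5.4].

Apply this to the type space $[K]^2$. At a state $z$ with marginals $x,y$, use the drift
$$\kappa\big(\operatorname{Leb}[I_i(p(x))\cap I_j(p(y))]-z_{ij}\big).$$
Start from a maximal coupling of the two given points. Both marginals solve the martingale problem for $\mathcal A$. Let $\delta$ be the off-diagonal mass, so that $|x-y|\le 2\delta$. By (2.1), its drift is at most $\kappa K|p(x)-p(y)|\le L\delta$, where $L=2\kappa K\operatorname{Lip}(p)$.

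For uniqueness, let $p^m(x)=\mathbb E\,p(\mathrm{Mult}(m,x)/m)$ and $b^m=\kappa(p^m-x)$. Then $p^m\to p$ uniformly and $\operatorname{Lip}(p^m)\le\operatorname{Lip}(p)$.

By [H, Thm. 2.3], the polynomial drift $b^m$ defines a unique Feller process. For a polynomial $f$, its semigroup satisfies $P_t^mf(x)=\mathbb E\,H(x,V_t)$. Here $H(\cdot,V_t)$ is a polynomial with uniformly bounded Bernstein coefficients, and its degree is dominated by a branching process with bounded offspring. (The standing condition (2.6) of [H] is not used in the proof of that theorem. Under (1.1) one can also meet it by approximating only the selection term.)

The $k$-th derivatives of such a polynomial are $O(\text{degree}^k)$, and the degree has all moments. So $P_t^mf(x)$ is a $C^{1,2}$ solution of the backward equation. The coupling and Lemma 2.1(a) give $\operatorname{Lip}(P^m_tf)\le e^{Lt}\operatorname{Lip}(f)$. Applying the martingale property to $P^m_{t-s}f(X_s)$, we find that every solution $X$ for the drift $b$ satisfies
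$$|\mathbb Ef(X_t)-\mathbb EP_t^mf(X_0)|\le te^{Lt}\operatorname{Lip}(f)\,\|b-b^m\|_\infty .$$
Thus the one-dimensional laws are unique. By [EK1, Thm. 4.4.2] we get uniqueness in law and the Markov property in the given filtration. Finally $P_t^mf\to P_tf$ uniformly, which gives the Feller property. ∎

In particular, $x\mapsto P_t(x,O)$ is lower semicontinuous for open $O$. If it is positive on a compact set, it is bounded away from zero there.

**Lemma 2.3.** *If $x_i>0$ and $j$ is reachable from $i$ (possibly $j=i$), then $e_j\in\operatorname{supp}P_t(x,\cdot)$ for every $t>0$.*

*Proof.* Write $|\Lambda|=\Lambda([0,1])$. Expand $(u+r(1-u))^n$ to second order in $r$, and use $(1-r)^n\ge1-nr$. This gives
$$\mathcal Ax_i^n\ge\Big[\tbinom n2|\Lambda|(1-x_i)^2-\kappa n\Big]x_i^n .$$
Let $m(t)=\operatorname{ess\,sup}X_t(i)=\lim_n(\mathbb EX_t(i)^n)^{1/n}$. Then $m(t)\ge e^{-\kappa(t-s)}m(s)$ for $s\le t$. If $m(t)<1$, it follows that $m\le1-\varepsilon$ on some interval $[t-\eta,t]$. But then
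$$\mathbb EX_t(i)^n\ge x_i^n\exp\Big(\eta\tbinom n2|\Lambda|\varepsilon^2-\kappa nt\Big)\to\infty,$$
which is impossible. This proves the case $j=i$.

By the Feller property, $y\in\operatorname{supp}P_s(x,\cdot)$ and $z\in\operatorname{supp}P_t(y,\cdot)$ imply $z\in\operatorname{supp}P_{s+t}(x,\cdot)$. If $Q_{ij}>0$, then $\mathbb E_{e_i}X_s(j)=Q_{ij}s+o(s)$. So for small $s$, the support of $P_s(e_i,\cdot)$ contains a point with $y_j>0$. Now follow a path from $i$ to $j$. ∎

## 3. Smoothing in the presence of dust

In this section $\Lambda$ has dust and $\Lambda(\{1\})=0$. Let $\Pi$ be a Poisson measure with intensity $dt\,\nu(dr)\,du$, and consider
$$dX_t=b(X_t)\,dt+\int r\,(e_{\iota(X_{t-},u)}-X_{t-})\,\Pi(dt,dr,du). \tag{3.1}$$
By (2.1) and $\int r\,\nu(dr)<\infty$, the coefficients are Lipschitz in $L^1$. Truncation of the small jumps and Gronwall's lemma give a unique strong solution, which realises our process. Solutions driven by the same $\Pi$ satisfy
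$$\mathbb E\sup_{s\le t}|X^x_s-X^y_s|\le e^{Ct}|x-y|. \tag{3.2}$$
Let $\xi_t$ be the sum of $-\log(1-r)$ over the atoms of $\Pi$ up to time $t$. It is a finite subordinator with mean $ct$. Since $X_t(i)\ge x_ie^{-\kappa t-\xi_t}$, positive coordinates stay positive.

Fix $r_0\in(0,1)\cap\operatorname{supp}\Lambda$, and let
$$\Gamma=\Big\{\sum_{k\ge0}r_0(1-r_0)^ke_{i_k}:\ i_0,i_1,\ldots\in[K]\Big\}.$$
This self-similar set contains the vertices and meets $\Delta^\circ$. For every neighbourhood of a point of $\Gamma$, some finite composition of the maps $\phi_{i,r_0}$ sends all of $\Delta$ into it.

**Proposition 3.1.** *If $b(\Gamma)$ spans $\mathbb T$, then for every compact $H\subset\Delta^\circ$,*
$$\sup_{x,y\in H}\|P_1(x,\cdot)-P_1(y,\cdot)\|_{TV}<1 .$$

We need an analytic lemma.

**Lemma 3.2.** *Let $m$ be the uniform law on an open cube $B\subset\mathbb R^n$. Let $\ell:\mathbb R^n\to\mathbb T$ be affine, and suppose its linear part has a right inverse $\Xi$. If $G\in BV(B;\mathbb T)$ and $\varepsilon=\|G\|_{L^1}+|DG|(B)$, then*
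$$\|(\ell+G)_*m-\ell_*m\|_{TV}\le C\sqrt\varepsilon,$$
*where $C$ depends only on $K$, $B$ and a bound on $\|\Xi\|$.*

*Proof.* We may assume that $\varepsilon$ is small. Extended by zero to $\mathbb R^n$, the function $\Xi G$ has total variation at most $C\varepsilon$.

We use the Lusin theorem for $BV$ functions [AFP, Thm. 5.34]. It says that for $\theta>0$, any $F\in BV(\mathbb R^n;\mathbb R^n)$ agrees with a $C\theta$-Lipschitz function outside a set of measure at most $C|DF|(\mathbb R^n)/\theta$. With $\theta=\sqrt\varepsilon$, we obtain a $C\sqrt\varepsilon$-Lipschitz function $\tilde G$ that equals $\Xi G$ outside a set of measure $C\sqrt\varepsilon$. It vanishes at some point within distance 1 of $B$, so $|\tilde G|\le C\sqrt\varepsilon$ on $B$.

The map $\Psi=\mathrm{id}+\tilde G$ is bi-Lipschitz with Jacobian $1+O(\sqrt\varepsilon)$. Thus $\Psi_*m$ has density at most $(1+C\sqrt\varepsilon)/\operatorname{Leb}(B)$ and lives within distance $C\sqrt\varepsilon$ of $B$. Hence $\|\Psi_*m-m\|_{TV}\le C\sqrt\varepsilon$. Finally, $\ell\circ\Psi=\ell+G$ outside the exceptional set. ∎

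*Proof of Proposition 3.1.*

**Step 1: prescribing the large jumps.** Choose the following:

- a word $i_1,\dots,i_n$ in $[K]$;
- a compact interval $I\subset(0,1)$ with $r_0$ in its interior;
- a time $\tau\le1/2$;
- a cutoff $\eta\in(0,\min I)$ such that $a:=\int_{(0,\eta)}r\,\nu(dr)\le1$.

For $g\in B=(0,1/n)^n$, put $g_0=1-\sum_{k\ge1}g_k$ and $t_k=\tau(g_0+\dots+g_{k-1})$. Thus $t_0=0$ and $t_{n+1}=\tau$. For $r\in I^n$, let $Y=Y^{g,r}$ start at $x$, follow (3.1) using only the atoms of size less than $\eta$, and be mapped by $\phi_{i_k,r_k}$ at time $t_k$, for $1\le k\le n$.

With some probability $p_1>0$, the measure $\Pi$ has exactly $n$ atoms of size at least $\eta$ in $[0,\tau]$, with sizes in $I$ and times of the above form. If their marks $u$ select the types $i_1,\dots,i_n$, then $X=Y$. Integrating over these marks gives
$$P_\tau(x,\cdot)\ge p_1\,\mathbb E\Big[\prod_{k=1}^nY_{t_k-}(i_k);\ Y_\tau\in\cdot\Big]. \tag{3.3}$$
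Here $g$ is uniform on $B$, the $r_k$ have law $\nu(\cdot\,|\,I)$, and these variables are independent of each other and of the small atoms.

Take a base point $x^0\in\Delta^\circ$ with $|x-x^0|\le\tau^2$. Put
$$x^k=\phi_{i_k,r_k}x^{k-1},\qquad \bar x(t)=x^{\#\{1\le k\le n:\,t_k\le t\}},\qquad w(s,t)=\prod_{1\le k\le n:\ s<t_k\le t}(1-r_k).$$
Let $J$ be the sum of the small jumps of $Y$. Since the maps $\phi_{i,r}$ are affine,
$$Y_t=\bar x(t)+w(0,t)(x-x^0)+\int_0^tw(s,t)\,\big(b(Y_s)\,ds+dJ_s\big). \tag{3.4}$$
In particular,
$$\mathbb E\sup_{t\le\tau}|Y_t-\bar x(t)|\le C\tau. \tag{3.5}$$
In this proof, $C$ never depends on $\tau,\eta,x,g$ or $r$.

**Step 2: a common accessible point.** Fix $x^*\in\Gamma\cap\Delta^\circ$ and an open ball $O$ centred at $x^*$. Choose the word and $I$ so that $x^n$ lies in the ball of half the radius, for every $x^0$ and every $r\in I^n$.

Take $x^0=x\in\Delta^\circ$. The product in (3.3) is almost surely positive. So (3.5) gives $P_\tau(x,O)>0$ for all $x\in\Delta^\circ$, once $\tau$ is small. Since the process stays in $\Delta^\circ$,
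$$\inf_{x\in H}P_t(x,O)>0\qquad\text{for every }t\ge1/2. \tag{3.6}$$

**Step 3: a word of full rank.** We now make new choices, with $x^0=x^*$. For $0\le k\le n$ set
$$v_k=b(x^k)\prod_{l>k}(1-r_l),\qquad\ell(g)=\sum_{k=0}^ng_kv_k=v_0+\sum_{k=1}^ng_k(v_k-v_0).$$
First let every $r_l$ equal $r_0$. By hypothesis there are $K-1$ closed balls in $\Delta$, centred on $\Gamma$, such that the values of $b$ at any one point from each ball form a basis of $\mathbb T$. Concatenate $K-1$ words that map $\Delta$ into these balls, and add a long arbitrary prefix.

Consider the vectors $v_k$ at the ends of these $K-1$ words. They stay in a compact set of bases that does not depend on the prefix. On the other hand, $v_0\to0$ as the prefix grows. So for a long prefix, $\ell$ is onto $\mathbb T$. Fix this word. By continuity we can choose $I$ so that the linear part of $\ell$ has a right inverse bounded uniformly in $r\in I^n$.

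**Step 4: the error has small variation.** Fix $r\in I^n$, and define the random field $G$ by
$$Y^{g,r}_\tau=x^n+\tau\big(\ell(g)+G(g)\big).$$
By (3.4),
$$\tau G(g)=w(0,\tau)(x-x^*)+\int_0^\tau w(s,\tau)\big([b(Y_s)-b(\bar x(s))]\,ds+dJ_s\big). \tag{3.7}$$
Hence $\mathbb E|G(g)|\le C(\tau+a)$.

Now take $g,g'\in B$, and mark the objects belonging to $g'$ by a prime. Let $A$ be the set of times at which $Y$ and $Y'$ have made different numbers of prescribed jumps. Its length satisfies $|A|\le n\tau|g-g'|$.

For $s,t\notin A$ we have $w(s,t)=w'(s,t)$ and $\bar x(t)=\bar x'(t)$. So (3.4) and (2.1) give, for $t\notin A$,
$$\mathbb E|Y_t-Y'_t|\le C|A|+C\int_{[0,t]\setminus A}\mathbb E|Y_s-Y_s'|\,ds .$$
By Gronwall's lemma, $\mathbb E|Y_t-Y_t'|\le C|A|$ for $t\notin A$.

Subtract the two versions of (3.7). By (3.5), the times in $A$ contribute at most $C(\tau+a)|A|$ in expectation. By the bound just proved, the other times contribute at most $C\tau|A|$. Therefore
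$$\mathbb E|G(g)-G(g')|\le C(\tau+a)\,|g-g'| .$$
Take a jointly measurable version of $G$. The variation of an $L^1$ function in a coordinate direction is at most the lower limit of the $L^1$ norms of its difference quotients. By Fatou's lemma, $G\in BV(B)$ almost surely, and
$$\mathbb E\big[\|G\|_{L^1}+|DG|(B)\big]\le C(\tau+a).$$

**Step 5: conclusion.** Let $m_r$ be the law of $x^n+\tau\ell(g)$ for uniform $g$. It does not depend on $x$. By Lemma 3.2, the law of $Y_\tau$ given $r$ is within $C\sqrt{\tau+a}$ of $m_r$ in total variation.

Since $x^*\in\Delta^\circ$, we have $\prod_kx^{k-1}(i_k)\ge2p_2$ for some $p_2>0$, uniformly in $r$. By (3.5), the product in (3.3) is at least $p_2$ except with probability $C\tau$.

Choose $\tau$ and $\eta$ so that these two errors add up to at most $1/4$. Then for all $x$ with $|x-x^*|\le\tau^2$,
$$P_\tau(x,\cdot)\ge p_1p_2\int m_{x,r}\ \nu(\cdot\,|\,I)^{\otimes n}(dr),$$
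where $m_{x,r}\le m_r$ has mass at least $3/4$. Any two measures $m_{x,r}$ and $m_{y,r}$ share mass at least $1/2$. Thus $\|P_\tau(x,\cdot)-P_\tau(y,\cdot)\|_{TV}\le1-p_1p_2/2$ for $x,y$ in this ball. Combine this with (3.6) at time $1-\tau$. ∎

## 4. Proof of Theorem 1

A stationary law exists by compactness and the Feller property. Let $O=\{x:|x-e_1|<\varepsilon\}$. By Lemma 2.3, $p_0:=\inf_xP_1(x,O)>0$ for every $\varepsilon>0$.

**Total variation.** The quantity $\sup_{x,y}\|P_t(x,\cdot)-P_t(y,\cdot)\|_{TV}$ is submultiplicative in $t$. So it suffices to make it less than 1 at one time.

If $\Lambda(\{1\})>0$ or $\int_1^\infty dq/\psi<\infty$, this follows from $p_0>0$, Proposition 2.2 and Lemma 2.1(c).

Suppose that $\Lambda$ has dust and $\Lambda(\{1\})=0$. The vectors $b(e_i)$ are the rows of the irreducible matrix $Q$, so they span $\mathbb T$. Hence Proposition 3.1 applies. By Lemma 2.3, with positive probability $X_{i/K}$ is close to $e_i$ for each $i=1,\dots,K$. Positive coordinates stay positive, so $P_1(x,\Delta^\circ)>0$ for every $x$. By lower semicontinuity and compactness, $\inf_xP_1(x,H)>0$ for some compact $H\subset\Delta^\circ$. So time $t=2$ works.

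**Wasserstein distance.** It remains to treat $\Lambda$ without dust, for which $c=\infty$. Take $\alpha,\rho,\gamma$ from Lemma 2.1(b), and choose $\varepsilon$ with $(\varepsilon/\rho)^\alpha\le1/2$. For $x,y\in O$, the coupling of Proposition 2.2 satisfies
$$\mathbb E[\delta_t;\sigma>t]\le e^{-\gamma t},\qquad\mathbb E[e^{\gamma\sigma};\sigma\le t]\le\tfrac12 .$$

Let $f$ be 1-Lipschitz, and let $h(t)\le2$ be the oscillation of $P_tf$ on $\Delta$. Choose $\beta\in(0,\gamma]$ with $e^\beta(1-p_0/2)<1$, and put $\bar h(t)=\sup_{s\le t}e^{\beta s}h(s)$. Stop the martingale $P_{t-s}f(X_s)-P_{t-s}f(Y_s)$ at $\sigma\wedge t$. For $x,y\in O$ this gives
$$|P_tf(x)-P_tf(y)|\le2e^{-\gamma t}+\mathbb E[h(t-\sigma);\sigma\le t]\le e^{-\beta t}\big(2+\tfrac12\bar h(t)\big).$$
Every $P_1(x,\cdot)$ puts mass at least $p_0$ on $O$. Hence
$$e^{\beta(t+1)}h(t+1)\le e^\beta\big[(1-p_0/2)\,\bar h(t)+2p_0\big].$$
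So $\bar h$ is bounded, uniformly in $f$. Kantorovich duality gives the stated bound, and with it the uniqueness of $\pi$. ∎

## 5. Proof of Theorem 2

If $S$ is closed, then $\delta=1-X(S)$ satisfies the assumptions of Lemma 2.1. In particular $\Delta_S$ is invariant.

Fix a recurrent class $R$, and put $\zeta(x)=1-x(R)$. Let $U=U_R$ be the set of types from which some class invading $R$ is reachable. Let $N=[K]\setminus(R\cup U)$. Then $R\cup N$ is closed, and no class in $N$ invades $R$.

**Proposition 5.1.**

*(a) There are $\eta,p_0>0$ such that, whenever $\zeta(x)\le\eta$,*
$$\mathbb P_x\big(F_R\text{ occurs, or }X_n(U)>\eta\text{ for some }n\in\mathbb N\big)\ge p_0 .$$
*(b) If $x(U)>0$, then $\mathbb P_x(F_R)=0$.*

If $c=\infty$, then $U$ is empty and Lemma 2.1(b) proves the proposition. Indeed, $\mathbb P_x(\sigma<\infty)\le(\zeta(x)/\rho)^\alpha$, and $\zeta(X_t)\to0$ on $\{\sigma=\infty\}$.

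In Sections 5.1–5.3 we therefore assume $c<\infty$ and use (3.1). Write $M^A(s,t)=(M_s^A)^{-1}M_t^A$. Variation of constants gives, coordinatewise,
$$X_t|_A\ \ge\ e^{-\xi_t}\,x|_A\,M_t^A. \tag{5.1}$$
The omitted terms come from mutation into $A$ and from jumps whose parent type lies in $A$.

### 5.1 The growth of one class

Fix a class $D\ne R$, and write $\lambda=\lambda(D|R)$. For $\theta\in\Delta_D$ put
$$\Theta_t=\frac{\theta M_t^D}{|\theta M_t^D|},\qquad G_t=\log|\theta M_t^D|-\xi_t=\int_0^tg(X_s,\Theta_s)\,ds-\xi_t.$$
Here $g(x,\theta)$ is the sum of the entries of $\theta\,(Q+\operatorname{diag}s(x))_{D\times D}$.

The pair $(X,\Theta)$ is Markov, and $\Theta$ solves an ordinary differential equation with Lipschitz coefficients. So (3.2) extends to the pair.

**Lemma 5.2.** *There is a Hölder function $u$ on $\Delta_R\times\Delta_D$ such that*
$$\mathcal M_t=G_t-(\lambda-c)t+u(X_t,\Theta_t)$$
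*is a martingale for every starting point in $\Delta_R\times\Delta_D$.*

*Proof.* Let $a_t(x,\theta)=\mathbb E_{x,\theta}\,g(X_t,\Theta_t)$ on $\Delta_R\times\Delta_D$, and let $\theta_0$ be the uniform vector.

Since $D$ is a class, the entries of $M^D(s,s+1)$ lie in a fixed compact subinterval of $(0,\infty)$. By Birkhoff's theorem [Se, Ch. 3], such matrices contract Hilbert's projective metric uniformly. So resetting $\Theta_{t/2}$ to $\theta_0$ changes $\Theta_t$ by at most $Ce^{-\gamma t}$. Thus $a_t(x,\theta)$ is within $Ce^{-\gamma t}$ of $\mathbb E_xa_{t/2}(X_{t/2},\theta_0)$. By the total variation bound of Theorem 1 on $\Delta_R$, the oscillation of $a_t$ is at most $Ce^{-\gamma t}$.

The intervals $[\inf a_t,\sup a_t]$ decrease, by the Markov property. So $a_t$ converges uniformly and exponentially fast to a constant. This constant is $\lambda$, because $\|M^D_t\|=|D|\,|\theta_0M_t^D|$.

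Put $u=\int_0^\infty(a_t-\lambda)\,dt$. It is Hölder, since
$$|a_t(z)-a_t(z')|\le C\min\big(e^{-\gamma t},\,e^{Ct}|z-z'|\big).$$
By the Markov property, $u(X_t,\Theta_t)+\int_0^t(g(X_s,\Theta_s)-\lambda)\,ds$ is a martingale. So is $ct-\xi_t$. ∎

Define
$$m_A(t,x)=\mathbb E_x\big(e^{-\xi_t}\|M_t^A\|\big)^\alpha.$$
By (3.2), it is continuous in $x\in\Delta$.

**Lemma 5.3.** *For all small $\alpha>0$, the following limits hold uniformly in $x\in\Delta_R$ as the integer $n$ tends to infinity: $m_N(n,x)\to0$, and $m_D(n,x)\to\infty$ for each invading class $D$.*

*Proof.* Note that $m_D(t,x)=|D|^\alpha\,\mathbb E_{x,\theta_0}e^{\alpha G_t}$.

Suppose $\lambda\ge c$. The increment $\mathcal M_1-\mathcal M_0$ has mean zero and is at most $C-\xi_1$. So it is at most $-1$ with probability at least $p_3=\mathbb P(\xi_1\ge C+1)>0$. It follows that
$$\mathbb Ee^{\alpha(\mathcal M_1-\mathcal M_0)}\ge1+p_3(e^{-\alpha}-1+\alpha)>1,$$
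uniformly in the starting point. Iterating gives $m_D(n,x)\to\infty$.

Suppose $\lambda<c$. By Lemma 5.2 there is $t_1$ with $\mathbb EG_{t_1}\le-1$ for all starting points. Moreover $-C-\xi_{t_1}\le G_{t_1}\le C$, and $\xi_{t_1}$ is integrable. So $\alpha^{-1}(\mathbb Ee^{\alpha G_{t_1}}-1)\to\mathbb EG_{t_1}$ uniformly as $\alpha\downarrow0$. For small $\alpha$ we get $\sup\mathbb Ee^{\alpha G_{t_1}}<1$. The Markov property then gives $m_D(t,x)\le Ce^{-\gamma t}$.

Finally, $M_n^N$ is a product of $n$ block triangular one-step matrices. Expand this product over the sequences of classes. Each sequence changes class at most $K$ times, so the number of terms is polynomial in $n$. Each term consists of at most $K$ diagonal stretches and at most $K$ bounded factors. Subadditivity of $y\mapsto y^\alpha$ and the Markov property bound $m_N(n,x)$ by a polynomial times $e^{-\gamma n}$. ∎

Fix such an $\alpha<1$, small enough that the function $u$ of every class is $\alpha$-Hölder.

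### 5.2 Two drift inequalities

**Lemma 5.4.** *There are $T\in\mathbb N$ and $\rho,C_1>0$ such that $W_n=X_{nT}(U)$ and $Z_n=X_{nT}(N)$ satisfy*
$$\mathbb E_xW_1^\alpha\ge2W_0^\alpha,\qquad\mathbb E_xZ_1^\alpha\le\tfrac12Z_0^\alpha+C_1W_0^\alpha\qquad\text{whenever }\zeta(x)\le\rho .$$

*Proof.* The first inequality is trivial if $U$ is empty. Otherwise choose $j\in U$ with $x_j\ge W_0/K$, and an invading class $D$ reachable from $j$. The entries $(M^U_1)_{jk}$, $k\in D$, are bounded below by a positive constant. Also $\|M_T^D\|\le C\|M^D(1,T)\|$. So (5.1) gives
$$\mathbb E_xW_1^\alpha\ge C^{-1}W_0^\alpha\,m_D(T,x),$$
with $C$ independent of $T$. By Lemma 5.3 and continuity, we can choose $T$ and then $\rho$ so that the first inequality holds, and $m_N(T,x)\le1/4$, on $\{\zeta\le\rho\}$.

For the second inequality, take $A=R^c$ in (5.1). There is no mutation into $A$. So the mass $E\le1$ of the omitted terms is at most $C$ times the sum of the sizes $r$ of the jumps in $[0,T]$ with parent in $A$.

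These jumps have intensity $\zeta(X_t)\,dt\,\nu(dr)$, and $\mathbb E_x\zeta(X_t)\le e^{Lt}\zeta(x)$. Split them at size $\varepsilon$. Use Jensen's inequality for the small ones and a union bound for the large ones:
$$\mathbb E_xE^\alpha\le\Big(C\zeta(x)\int_{(0,\varepsilon)}r\,\nu(dr)\Big)^\alpha+C\zeta(x)\,\nu([\varepsilon,1]).$$
Thus $\mathbb E_xE^\alpha=o(\zeta(x)^\alpha)$ as $\zeta(x)\to0$. Decrease $\rho$ so that $\mathbb E_xE^\alpha\le\frac14\zeta(x)^\alpha\le\frac14(Z_0^\alpha+W_0^\alpha)$. Since there is no mutation from $N$ to $U$,
$$Z_1\le e^{-\xi_T}\|M_T^N\|\,Z_0+CW_0+E .$$
Raise this to the power $\alpha$ and take expectations. ∎

### 5.3 Proof of Proposition 5.1

Let $\sigma=\inf\{n:\zeta(X_{nT})>\rho\}$. For every bounded stopping time $\sigma'\le\sigma$, summing the inequalities of Lemma 5.4 gives
$$\mathbb E\sum_{n<\sigma'}W_n^\alpha\le\mathbb EW_{\sigma'}^\alpha,\qquad\mathbb EZ_{\sigma'}^\alpha+\tfrac12\mathbb E\sum_{n<\sigma'}Z_n^\alpha\le Z_0^\alpha+C_1\,\mathbb EW^\alpha_{\sigma'}. \tag{5.2}$$
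Since $W\le1$, it follows that
$$\mathbb E\sum_{n<\sigma}\zeta(X_{nT})^\alpha<\infty. \tag{5.3}$$

By Lemma 2.1(a), the conditional probability that $\zeta(X_t)$ exceeds $\varepsilon$ during $[nT,(n+1)T]$ is at most $e^{LT}\zeta(X_{nT})/\varepsilon$. By (5.3) and the conditional Borel–Cantelli lemma, $F_R$ occurs almost surely on $\{\sigma=\infty\}$.

**(a)** Let $\zeta(x)\le\eta\le\rho/2$ and $\tau=\inf\{n:W_n>\eta\}$. Use (5.2) with $\sigma'=\sigma\wedge\tau\wedge n$, and let $n\to\infty$. We have $\mathbb EW_{\sigma'}^\alpha\le\eta^\alpha+\mathbb P(\tau<\infty)$, and $Z_\sigma>\rho/2$ on $\{\sigma<\infty=\tau\}$. Hence
$$(\rho/2)^\alpha\,\mathbb P(\sigma<\infty=\tau)\le(1+C_1)\eta^\alpha+C_1\mathbb P(\tau<\infty).$$
For small $\eta$ this gives $\mathbb P(\sigma=\infty)+C\,\mathbb P(\tau<\infty)\ge1/2$, which proves (a).

**(b)** Let $x(U)>0$. By (5.1), there is an invading class $D$ with $X_t(D)>0$ for all $t>0$. On $F_R$, eventually $\zeta(X_{nT})\le\rho$. By the Markov property it therefore suffices to show that $\mathbb P_x(\sigma=\infty)=0$ when $x(D)>0$.

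Take $\theta=x|_D/x(D)$. By (5.1),
$$x(D)\,e^{G_t}\le X_t(D)\le\zeta(X_t)\le1. \tag{5.4}$$
Extend $u$ to a bounded $\alpha$-Hölder function on $\Delta\times\Delta_D$. By (3.2), the function
$$(y,\theta')\mapsto\mathbb E_{y,\theta'}[G_T+u(X_T,\Theta_T)]-u(y,\theta')$$
is $\alpha$-Hölder. For $y\in\Delta_R$ it equals $(\lambda-c)T\ge0$. So it is at least $-C_2\zeta(y)^\alpha$ everywhere, for some $C_2$. Hence
$$V_n=G_{nT}+u(X_{nT},\Theta_{nT})+C_2\sum_{k<n}\zeta(X_{kT})^\alpha$$
is a submartingale.

By (5.3) and (5.4), $V_{n\wedge\sigma}$ is bounded above by an integrable random variable. It therefore converges almost surely to a finite limit. But on $\{\sigma=\infty\}$, (5.3) and (5.4) force $V_n\to-\infty$. Thus $\mathbb P_x(\sigma=\infty)=0$. ∎

### 5.4 From local to global

**Part 1.** The process stays in $\Delta_{S(x)}$. If $R\not\subset S(x)$, then $R$ is disjoint from $S(x)$ and $\mathbb P_x(F_R)=0$. If $S(x)$ contains a class invading $R$, then $x(U_R)>0$ and Proposition 5.1(b) applies.

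In the remaining case, $S(x)$ is disjoint from $U_R$, so $X_t(U_R)=0$ for all $t$. By Lemma 2.3, $\zeta(X_1)<\eta$ with positive probability. Proposition 5.1(a) then gives $\mathbb P_x(F_R)>0$.

**Part 2.** If the condition fails for $S$, take $x$ with support $S$. By part 1, every $\mathbb P_x(F_R)$ vanishes.

Suppose the condition holds. Put $A_0=\emptyset$. Given $A_{k-1}\ne[K]$ with closed complement, choose a recurrent class $R_k\subset A_{k-1}^c$ that is invaded by no class in $A_{k-1}^c$. Let $A_k$ be the set of types from which one of $R_1,\dots,R_k$ is reachable. Then $A_k^c$ is closed and $U_{R_k}\subset A_{k-1}$. The sets $A_k$ increase strictly, so $A_m=[K]$ for some $m$.

Let $F=\bigcup_RF_R$ and $h(x)=\mathbb P_x(F)$. We show by induction on $k$ that, for each $\varepsilon>0$, the function $h$ is bounded away from zero on $\{x(A_k)\ge\varepsilon\}$. For $k=0$ this set is empty.

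Assume the claim for $k-1$. Since $U_{R_k}\subset A_{k-1}$, Proposition 5.1(a) and the Markov property show that $h$ is bounded away from zero on an open neighbourhood $O$ of $\Delta_{R_k}$. By Lemma 2.3, $P_1(\cdot,O)$ is bounded away from zero on the compact set $\{x(A_k\setminus A_{k-1})\ge\varepsilon/2\}$. Since $h=P_1h$, so is $h$. The induction hypothesis covers $\{x(A_{k-1})\ge\varepsilon/2\}$, and the claim follows.

For $k=m$ we get $\inf_\Delta h>0$. By Lévy's zero–one law, $h(X_n)\to1_F$ almost surely. Hence $\mathbb P_x(F)=1$.

**Part 3.** Let $f$ be continuous. Since $\mathbb P_x(F_R\mid\mathcal F_t)\to1_{F_R}$ in $L^1$, for fixed $s$ we have
$$\mathbb E_x[f(X_{t+s});F_R]-\mathbb E_x[P_sf(X_t);F_R]\to0\qquad(t\to\infty).$$
The function $P_sf$ is continuous. For large $s$ it is uniformly close to $\pi_R(f)$ on $\Delta_R$, by Theorem 1. Hence $\mathbb E_x[f(X_t);F_R]\to\mathbb P_x(F_R)\,\pi_R(f)$. Sum over $R$. Integrating the result against a stationary law shows that this law is a mixture of the $\pi_R$. ∎

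## 6. Proof of Theorem 3

If $c=\infty$, part 1 follows from Theorem 2. Assume $c<\infty$, so that Section 3 applies.

**Lemma 6.1.** *Under the assumptions of Theorem 3, if some stationary law $\mu$ lives on $\Delta^\circ$, then $b(\Gamma)$ spans $\mathbb T$ for a suitable $r_0$.*

*Proof.* We first show that $b(\Delta)$ spans $\mathbb T$. If not, there is a non-constant vector $l\in\mathbb R^K$ with $l\cdot b=0$ on $\Delta$. Then
$$\mathcal A(l\cdot x)^2=\Lambda([0,1])\sum_ix_i(l_i-l\cdot x)^2>0\quad\text{on }\Delta^\circ .$$
This contradicts $\int\mathcal Af\,d\mu=0$.

If $\Lambda([0,1/K])>0$, take $r_0\le1/K$. The sets $\phi_{i,r_0}\Delta=\{x_i\ge r_0\}$ then cover $\Delta$, so $\Gamma=\Delta$.

If $s$ is a polynomial, it suffices to show that a polynomial vanishing on $\Gamma$ vanishes on $\Delta$. Each point of $\Gamma$ lies in arbitrarily small homothetic copies of $\Delta$ whose vertices belong to $\Gamma$. So the first derivatives along $\mathbb T$ also vanish on $\Gamma$. By induction, all derivatives do. ∎

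**Part 1.** Let $\mu,\mu'$ be ergodic with $S(\mu)=S(\mu')=S$. For $j\notin S$,
$$0=\int b_j\,d\mu=\sum_{i\in S}Q_{ij}\int x_i\,d\mu .$$
So $S$ is closed. The case $|S|=1$ is trivial. Otherwise the assumptions pass to $\Delta_S$, and we may take $S=[K]$.

Each set $\{x_j>0\}$ is absorbing and has positive measure. By ergodicity, $\mu$ and $\mu'$ live on $\Delta^\circ$. Choose a compact $H\subset\Delta^\circ$ charged by both. By Lemma 6.1 and Proposition 3.1, the measures $\mu=\mu P_1$ and $\mu'=\mu'P_1$ are not mutually singular. Distinct ergodic measures are mutually singular, so $\mu=\mu'$.

**Part 2.** Both $\Delta^\circ$ and $\partial\Delta$ are invariant. Put
$$\chi_j(x)=s_j(x)-c+\int x_j\log\Big(1+\frac r{(1-r)x_j}\Big)\nu(dr).$$
The integrand lies between $0$ and $-\log(1-r)$. So $\chi_j$ extends continuously to $\Delta$, with $\chi_j=s_j-c$ on $\{x_j=0\}$. By (3.1), if $x_j>0$ then $\log X_t(j)-\log x_j$ is bounded in $L^1$ uniformly in $x$, and its mean is $\int_0^tP_s\chi_j(x)\,ds$.

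Let $\mu$ be ergodic and $j\in S(\mu)$. Under $\mathbb P_\mu$, the variable $\log X_1(j)-\log X_0(j)$ is an integrable difference of two identically distributed finite variables. By truncation its mean is zero, so $\mu(\chi_j)=0$.

Put $\chi=\sum_j\omega_j\chi_j$. The hypothesis and the ergodic decomposition now give $\mu(\chi)>0$ for every stationary $\mu$ on $\partial\Delta$. Hence there is $T\in\mathbb N$ such that $\int_0^TP_t\chi\,dt\ge2$ on $\partial\Delta$. Otherwise a limit of occupation measures would be a stationary law on $\partial\Delta$ with $\mu(\chi)\le0$.

So $H=\{\int_0^TP_t\chi\,dt\le1\}$ is a compact subset of $\Delta^\circ$. The function $V(x)=-\sum_j\omega_j\log x_j\ge0$ satisfies
$$P_TV\le V-1+C1_H\quad\text{on }\Delta^\circ .$$
From every interior point, the chain $(X_{nT})$ therefore visits $H$ infinitely often, and
$$\liminf_n n^{-1}\sum_{k<n}P_{kT}(x,H)\ge1/C.$$
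Take a limit point of these averaged laws, average it over one period $T$, and condition on $\Delta^\circ$. This gives a stationary law $\pi$ on $\Delta^\circ$. Enlarge $H$ so that $\pi(H)>0$.

By Lemma 6.1 and Proposition 3.1, no two laws $P_T(x,\cdot)$ with $x\in\Delta^\circ$ are mutually singular. The theorem of Kulik and Scheutzow [KS] says that a Markov chain with this property and an invariant law converges to that law in total variation from almost every starting point. So the set
$$E=\{x\in\Delta^\circ:\|P_t(x,\cdot)-\pi\|_{TV}\to0\}$$
has $\pi(E)=1$.

Choose $y\in H$ with $P_T(y,E)=1$. By Proposition 3.1, $\inf_{x\in H}P_T(x,E)>0$. Hence the chain hits $E$ almost surely from every interior point. The strong Markov property gives $E=\Delta^\circ$. ∎
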